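\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\free}{\mathrm{free}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\adm}{\mathit{adm}}
\newcommand{\closed}{\mathit{closed}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\W}{\mathfrak{W}}

\title{The Price of Local Dependence:\\ Guarded Translation, Complexity and Model Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Benthem, ten Cate and Koudijs (2022) reduced the logic of functional dependence LFD to the guarded fragment GF. Their reduction is exponential, is not fully compositional, and passes through infinite models. We give a translation that is polynomial and compositional, and that is faithful over finite as well as arbitrary models.

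We also determine the cost of LFD. Satisfiability is ExpTime-complete even when the variables are part of the input, which corrects a 2ExpTime-completeness claim in that paper. Models are more expensive: for satisfiable formulas of length $n$, the smallest model has worst-case size $2^{2^{\Theta(n)}}$, and $2^{\Theta(n)}$ for any fixed number $k\geq 2$ of variables. With fixed-point operators added, satisfiability and finite satisfiability both remain ExpTime-complete. The upper bounds rest on one representation theorem, in which the values of variables are cosets in a group of functions on rooted trees.
\end{abstract}

\section{Introduction: from reduction to translation}

The logic LFD of Baltag and van Benthem \cite{LFD} is interpreted at single assignments inside a team. Its modalities $\E_X$ range over the assignments that keep the variables $X$ fixed, and its atoms $D_Xy$ say that fixing $X$ at the current values also fixes $y$. The modalities are guarded quantifiers in the sense of \cite{ABN}, but the first-order rendering of $D_Xy$ is not guarded. This difference matters: adding equality keeps the guarded fragment GF decidable, but makes LFD undecidable \cite{GP}.

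The closest work to ours is that of van Benthem, ten Cate and Koudijs \cite{BCK}. They translate GF compositionally into LFD. In the other direction, they replace dependence atoms by new predicates and add a `set-up' sentence, which depends on the formula being translated and is exponential in the number of variables. A model of the result is turned into a dependence model by an infinite unravelling. From the two translations they conclude that LFD satisfiability is ExpTime-complete for a fixed set of variables, and 2ExpTime-complete in general.

Finite models have been treated separately. Koudijs \cite{Koudijs} obtained the finite model property of LFD from Herwig's theorem \cite{Herwig}. For GF, smallest models are known to be doubly exponential in the worst case \cite{BGO,Fiuk}, but the unravelling in \cite{BCK} does not carry this over to LFD. We know of no earlier elementary bound on the size of LFD models.

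Our results are as follows, for formulas of length $n$ in $k$ variables.

\begin{itemize}
\item There is a fully compositional translation from LFD into GF of size $O(k^3n)$. It preserves and reflects consequence, both over all models and over finite ones (Theorem~\ref{thm:translation}).

\item LFD satisfiability is decidable in time $2^{O(n)}$ with no restriction on $k$, and so is ExpTime-complete (Theorem~\ref{thm:complexity}). The 2ExpTime lower bound stated in \cite{BCK} is therefore false. We locate the error in Remark~\ref{rem:error}.

\item Every satisfiable formula has a model of size $2^{2^{O(n)}}$, and of size $2^{O(n)}$ if $k$ is fixed. Both bounds are optimal (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\item For the extension of LFD by fixed points, proposed for study in \cite{BCK}, satisfiability and finite satisfiability are ExpTime-complete, again with no restriction on $k$ (Theorem~\ref{thm:mu}).
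\end{itemize}

The main tool is a replacement for unravelling that preserves finiteness at an explicit cost (Theorem~\ref{thm:rep}). Its proof is self-contained.

\section{Preliminaries}

\subsection{The logic LFD and its fixed-point extension}

Fix a finite relational signature $\mathbf S$ and a nonempty set of variables $V=\{v_1,\dots,v_k\}$. The formulas of LFD are given by
\[\varphi::=P(\bar x)\mid D_Xy\mid\neg\varphi\mid\varphi\wedge\varphi\mid\E_X\varphi,\]
where $P\in\mathbf S$, $\bar x$ is a tuple from $V$, $X\subseteq V$ and $y\in V$. We write $\D_X$ for $\neg\E_X\neg$. The \emph{length} $|\varphi|$ counts symbols: sets in subscripts are listed in full, and each occurrence of a variable or predicate letter counts as one.

A \emph{dependence model} $\M=(M,A)$ is an $\mathbf S$-structure $M$ with a nonempty team $A$ of assignments $V\to M$. Write $s=_Xt$ if $s$ and $t$ agree on $X$, and $V^{s,t}$ for the set of all variables on which they agree. At $s\in A$, relational atoms and connectives are read classically, and
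\[\begin{array}{lll}
\M,s\models D_Xy&\text{iff}&s(y)=t(y)\text{ for all }t\in A\text{ with }s=_Xt,\\[2pt]
\M,s\models\E_X\varphi&\text{iff}&\M,t\models\varphi\text{ for some }t\in A\text{ with }s=_Xt.
\end{array}\]
Put $\free(P(\bar x))=\{\bar x\}$ and $\free(D_Xy)=\free(\E_X\varphi)=X$, taking unions at the connectives. \emph{Locality} is the immediate fact that assignments agreeing on $\free(\varphi)$ agree on $\varphi$.

Let $D^s_X=\{y\mid\M,s\models D_Xy\}$, and call $C$ \emph{dependence-closed} at $s$ if $D^s_C=C$. Then $D^s_X$ is the least dependence-closed superset of $X$. If $s=_Xt$, then $D^s_X=D^t_X$, and $s,t$ agree on this set.

The logic $\mu$LFD adds set variables $Z$, ranging over subsets of the team, and formulas $\mu Z.\varphi$ with $Z$ positive in $\varphi$, which denote least fixed points.

\subsection{Feature models}

We use a variant of the type models of \cite{LFD}. A type there decides all of the exponentially many dependence atoms. We record only selected facts and compute dependence from them.

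\begin{definition}
A \emph{feature model} $\W$ consists of
\begin{itemize}
\item a possibly infinite set $I$ of \emph{features}, each $i\in I$ having a \emph{scope} $Y_i\subseteq V$;
\item a subset of $I$ whose members are called \emph{rules}, each rule $a$ having a \emph{target} $y_a\in V$;
\item a set $W\subseteq\{0,1\}^I$ of \emph{states}.
\end{itemize}
Relational atoms $P(\bar x)$ may occur among the features, with scope $\{\bar x\}$.

A set $C\subseteq V$ is \emph{closed at} $w\in\{0,1\}^I$ if $y_a\in C$ for every rule $a$ with $w_a=1$ and $Y_a\subseteq C$. The least closed superset of $X$ is $\cl_w(X)$. Write $w\sim_Cw'$ if $w_i=w'_i$ whenever $Y_i\subseteq C$, and write $w\approx_Xw'$ if $w\sim_{\cl_w(X)}w'$.
\end{definition}

A formula whose relational atoms are features of $\W$ is evaluated at states by
\[\begin{array}{lll}
\W,w\models P(\bar x)&\text{iff}&w_{P(\bar x)}=1,\\[2pt]
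\W,w\models D_Xy&\text{iff}&y\in\cl_w(X),\\[2pt]
\W,w\models\E_X\varphi&\text{iff}&\W,w'\models\varphi\text{ for some }w'\in W\text{ with }w\approx_Xw'.
\end{array}\]
Connectives and fixed points have their usual meaning.

\subsection{Guarded logics}

GF is first-order logic with equality in which all quantifiers have the form $\exists\bar y(\gamma\wedge\psi)$ or $\forall\bar y(\gamma\to\psi)$, for an atom $\gamma$ containing every free variable of $\psi$ \cite{ABN}. Guarded fixed-point logic $\mu$GF adds least fixed points, whose relation variables may not serve as guards. The \emph{width} of a formula is the largest number of free variables in a subformula. We use two known results.
\begin{itemize}
\item Satisfiability for GF is 2ExpTime-complete \cite{Graedel}.
\item For $\mu$GF sentences of bounded width, satisfiability \cite{GW} and finite satisfiability \cite{BB} are in ExpTime.
\end{itemize}

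\section{A finite alternative to unravelling}\label{sec:rep}

The aim of this section is the following result.

\begin{theorem}[Representation]\label{thm:rep}
Let $\W$ be a feature model and $w^0\in W$. There are a dependence model $\M=(M,A)$ and a map $\pi:A\to W$, with $w^0$ in its image, such that:
\begin{enumerate}
\item[(a)] For all $s\in A$, $w\in W$ and $C\subseteq V$: some $t\in A$ has $\pi(t)=w$ and $V^{s,t}=C$ if and only if $C$ is closed at $\pi(s)$ and $\pi(s)\sim_Cw$.
\item[(b)] For all $s\in A$ and all $\mu$LFD formulas $\varphi$ without free set variables whose relational atoms are features: $\M,s\models\varphi$ iff $\W,\pi(s)\models\varphi$.
\item[(c)] If $I$ is finite, then $|M|\le k|A|$ and
\[\log_2|A|\le N\cdot\min\{2^d,(d+1)^{k-1}\},\quad\text{where }N=k+\sum_{i\in I}|Y_i|,\quad d=\sum_{a\text{ a rule}}|Y_a|.\]
\end{enumerate}
\end{theorem}

Without rules there is a familiar method. Write each bit $w_i$ as a sum modulo $2$ of shares, one for each variable in $Y_i$, and take the value of a variable to be its list of shares. Constructions of this kind are used for distributed knowledge, e.g.\ in \cite[Section~4]{BDL}. A rule $a$ disrupts this. When $w_a=1$, the variables $Y_a$ must be able to recover the shares of $y_a$. So these must be shared in turn, which produces new shares that other rules must recover, and so on. We index the iterated shares by trees, and use a group structure to stop as soon as a variable repeats.

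The group is a truncated, labelled version of the Butcher group from numerical analysis \cite{Butcher}. The use of cosets in finite groups to control overlaps between tuples goes back to Otto and coauthors \cite{Otto,ABO}, who obtain stronger acyclicity properties than we need by iterated constructions. All arithmetic in this section is in the field $\mathbb F_2$.

\begin{definition}[Trees]
A \emph{letter} is a pair $(i,v)$ with $i\in I$ and $v\in Y_i$, or a pair $(*,v)$ with $v\in V$, where $*\notin I$. Its \emph{variable} is $v$. A \emph{tree} is a nonempty rooted tree whose nodes are letters with pairwise distinct variables, such that every node other than the root is a letter $(a,v)$ with $a$ a rule, and has a parent with variable $y_a$. We write $\var(\tau)$ for the set of variables of a tree $\tau$, and identify one-node trees with letters.

A rule $a$ \emph{applies} to $\tau$ if $y_a\in\var(\tau)$ and $Y_a\cap\var(\tau)=\emptyset$. In that case, for $v\in Y_a$, the tree $\tau+(a,v)$ is obtained by attaching the leaf $(a,v)$ to the node with variable $y_a$.
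\end{definition}

Every set $U$ of nodes of a tree induces a forest whose components are again trees. A \emph{trunk} of a tree or forest is a set of nodes, possibly empty, that is closed under taking parents.

Let $G$ be the set of all functions from trees to $\mathbb F_2$. Extend $g\in G$ to forests by letting $g(U)$ be the product of its values on the components of $U$, so that $g(\emptyset)=1$. Define
\begin{equation}\label{eq:product}
(gh)(\tau)=\sum_{\rho\text{ a trunk of }\tau}g(\tau\setminus\rho)\,h(\rho),
\end{equation}
and let $G_v=\{g\in G\mid g(\tau)=0\text{ for all trees }\tau\text{ with }v\in\var(\tau)\}$.

\begin{lemma}
$G$ is a group, each $G_v$ is a subgroup, and $\bigcap_{v\in V}G_v$ is trivial.
\end{lemma}

\begin{proof}
By distributivity, \eqref{eq:product} also holds for forests. Hence $((fg)h)(\tau)$ and $(f(gh))(\tau)$ both equal the sum of $f(\tau\setminus\rho')\,g(\rho'\setminus\rho)\,h(\rho)$ over all pairs of trunks $\rho\subseteq\rho'$ of $\tau$. The function $e$ that vanishes on all trees is neutral. The equation $gh=e$ says that
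\[h(\tau)=g(\tau)+\sum_{\emptyset\ne\rho\ne\tau}g(\tau\setminus\rho)\,h(\rho),\]
which defines a right inverse $h$ of $g$ by recursion on the size of $\tau$. So $G$ is a group.

If $v\in\var(\tau)$, then every term of \eqref{eq:product} has a factor evaluated at a tree containing $v$. So $G_v$ is closed under products and, by induction along the recursion above, under inverses. The last claim holds because trees are nonempty.
\end{proof}

Next we single out the group elements that lead from one state to another.

\begin{definition}
For states $w,w'$, let $G(w,w')$ be the set of all $g\in G$ such that
\begin{align}
\sum_{v\in Y_i}g(i,v)&=w_i+w'_i&&\text{for every feature }i,\label{eq:share}\\
\sum_{v\in Y_a}g(\tau+(a,v))&=w_a\,g(\tau)&&\text{whenever the rule }a\text{ applies to the tree }\tau.\label{eq:rule}
\end{align}
\end{definition}

\begin{lemma}[Composition]\label{lem:comp}
Let $g\in G(w,w')$ and $h\in G$. Then $h\in G(w',w'')$ iff $gh\in G(w,w'')$.
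\end{lemma}

\begin{proof}
On one-node trees, $gh$ is the sum of $g$ and $h$. So \eqref{eq:share} holds for $h$ and $(w',w'')$ iff it holds for $gh$ and $(w,w'')$.

For \eqref{eq:rule}, fix a rule $a$. For $f\in G$, a state $u$ and a tree $\tau$ to which $a$ applies, put
\[\delta^u_f(\tau)=u_a\,f(\tau)+\sum_{v\in Y_a}f(\tau+(a,v)).\]
Let $p$ be the node of $\tau$ with variable $y_a$. We expand $\sum_{v\in Y_a}(gh)(\tau+(a,v))$ by \eqref{eq:product}, and group the terms by the part $\rho$ of the trunk that lies in $\tau$.
\begin{itemize}
\item Suppose $p\notin\rho$. Then the new leaf is outside the trunk and is attached to the component of $\tau\setminus\rho$ that contains $p$. The rule $a$ applies to this component. By \eqref{eq:rule} for $g$, these terms add up to $w_a\,g(\tau\setminus\rho)\,h(\rho)$.
\item Suppose $p\in\rho$. Then $a$ applies to $\rho$. If the new leaf is outside the trunk, it forms a component by itself, and by \eqref{eq:share} for $g$ these terms add up to $(w_a+w'_a)\,g(\tau\setminus\rho)\,h(\rho)$. The terms with the new leaf inside the trunk add up to $g(\tau\setminus\rho)\sum_{v\in Y_a}h(\rho+(a,v))$.
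\end{itemize}
Adding $w_a\,(gh)(\tau)$ cancels all the terms with coefficient $w_a$, and leaves
\[\delta^w_{gh}(\tau)=\sum_{\rho\ni p}g(\tau\setminus\rho)\,\delta^{w'}_h(\rho).\]
The term with $\rho=\tau$ is $\delta^{w'}_h(\tau)$, and all other terms involve smaller trees. By induction on size, $\delta^w_{gh}$ vanishes identically iff $\delta^{w'}_h$ does.
\end{proof}

\begin{lemma}[Agreement]\label{lem:agree}
There is an $h\in G(w,w')$ with $\{v\mid h\in G_v\}=C$ if and only if $C$ is closed at $w$ and $w\sim_Cw'$.
\end{lemma}

\begin{proof}
Suppose that $h$ is given. If $Y_i\subseteq C$, the left side of \eqref{eq:share} vanishes, so $w\sim_Cw'$. Now let $a$ be a rule with $w_a=1$ and $Y_a\subseteq C$, and let $y_a\in\var(\tau)$. If $\var(\tau)$ meets $Y_a$, then $h(\tau)=0$. Otherwise $a$ applies to $\tau$, and \eqref{eq:rule} gives $h(\tau)=\sum_{v\in Y_a}h(\tau+(a,v))=0$. Thus $h\in G_{y_a}$, that is, $y_a\in C$.

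Conversely, let $C$ be closed at $w$ with $w\sim_Cw'$. For each feature $i$ with $Y_i\not\subseteq C$, choose $z_i\in Y_i\setminus C$. Define two weights on letters by
\[r(i,z_i)=w_i+w'_i,\qquad r(*,v)=1\ \text{ for }v\notin C,\qquad b(a,z_a)=w_a\ \text{ for rules }a,\]
with all other weights $0$. Let $h(\tau)$ be the $r$-weight of the root of $\tau$ times the $b$-weights of its other nodes. Letters with variable in $C$ have both weights $0$, while $h(*,v)=1$ for $v\notin C$. Hence $\{v\mid h\in G_v\}=C$.

Equation \eqref{eq:share} holds by construction if $Y_i\not\subseteq C$, and otherwise because $w\sim_Cw'$. Equation \eqref{eq:rule} holds by construction if $Y_a\not\subseteq C$. If $Y_a\subseteq C$, its left side is $0$. So is its right side: either $w_a=0$, or $y_a\in C$ by closedness, and then $h(\tau)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
For $g\in G$, define the assignment $s_g$ by $s_g(v)=(v,\,gG_v)$. Then
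\begin{equation}\label{eq:coset}
s_g(v)=s_{gh}(v)\quad\text{iff}\quad h\in G_v.
\end{equation}
In particular, $s_g$ determines $g$. Let $A$ consist of all $s_g$ with $g\in G(w^0,w)$ for some $w\in W$. By \eqref{eq:share} this $w$ is unique, and we put $\pi(s_g)=w$. Since $e\in G(w^0,w^0)$, the state $w^0$ is in the image of $\pi$. The domain of $M$ is the set of values taken by members of $A$. We let $P^M$ consist of the tuples $s(\bar x)$ such that $s\in A$ and $P(\bar x)$ is a feature true at $\pi(s)$.

(a) Let $s=s_g\in A$. By Lemma~\ref{lem:comp}, the members of $A$ that $\pi$ sends to $w$ are exactly the $s_{gh}$ with $h\in G(\pi(s),w)$. Now apply \eqref{eq:coset} and Lemma~\ref{lem:agree}.

(b) We use induction on $\varphi$. A free set variable with value $U\subseteq W$ is given the value $\pi^{-1}[U]$ in $\M$.

For relational atoms, values are tagged by their variables. So $s(\bar x)=t(\bar z)$ implies $\bar x=\bar z$ and $\{\bar x\}\subseteq V^{s,t}$, and then $\pi(s)$ and $\pi(t)$ agree on the feature $P(\bar x)$ by (a).

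For dependence atoms, (a) shows that the sets $V^{s,t}$ with $t\in A$ are exactly the sets closed at $\pi(s)$; to realize a given closed set, take $w=\pi(s)$. Hence $D^s_X=\cl_{\pi(s)}(X)$.

For $\E_X$, if $s=_Xt$, then $V^{s,t}$ contains $\cl_{\pi(s)}(X)$, so $\pi(s)\approx_X\pi(t)$ by (a). Conversely, if $\pi(s)\approx_Xw$, then (a) with $C=\cl_{\pi(s)}(X)$ gives a $t=_Xs$ with $\pi(t)=w$.

The Boolean cases are clear. Finally, $\pi^{-1}$ commutes with unions, so it sends each ordinal approximant of a least fixed point in $\W$ to the corresponding approximant in $\M$.

(c) A tree is determined by its root and the set of its other nodes, because the parent of $(a,v)$ is the unique node with variable $y_a$. There are $N$ possible roots. The other nodes form a set of at most $k-1$ out of $d$ letters. So there are at most $N\cdot\min\{2^d,(d+1)^{k-1}\}$ trees, and $|A|\le|G|$.
\end{proof}

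\section{A compositional translation from LFD into GF}\label{sec:translation}

As in \cite{BCK}, we add predicates that record dependencies. But we impose no axioms on them. They are read as rules, and the translation of $\E_X$ holds fixed the whole closure of $X$ under these rules. The scheme is:

\begin{center}
\begin{tabular}{ccccc}
LFD formula $\varphi$&&$\xrightarrow{\qquad\sigma\qquad}$&&GF formula $\sigma(\varphi)$\\[.6em]
dependence model&$\longleftarrow$&feature model&$\longleftarrow$&standard model
\end{tabular}
\end{center}

To avoid listing all subsets of $V$, we quantify over partial assignments, using an extra free variable $c$ to mark undefined positions. Let $\widehat{\mathbf S}$ extend $\mathbf S$ by a $(3k+1)$-ary symbol $B$ and $k$-ary symbols $R_1,\dots,R_k$. Let $\bar v=v_1,\dots,v_k$, and let $\bar u,\bar z$ be further $k$-tuples of variables. Write $\bar u^{\,j}$ for $\bar u$ with its $j$th entry replaced by $c$, and $\bar u\sqsubseteq\bar v$ for $\bigwedge_j(u_j=v_j\vee u_j=c)$. Put
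\begin{align*}
\adm(\bar v,c):={}&B(\bar v,\bar v,\bar v,c)\wedge\textstyle\bigwedge_jv_j\ne c\\
&\wedge\forall\bar u\bar z\,\Big(B(\bar v,\bar u,\bar z,c)\to\textstyle\bigwedge_j\big(B(\bar v,\bar u^{\,j},\bar z,c)\wedge B(\bar v,\bar u,\bar z^{\,j},c)\big)\Big),\\[3pt]
\closed(\bar v,\bar u,c):={}&\forall\bar z\,\Big(B(\bar v,\bar u,\bar z,c)\to\big(\bar z\sqsubseteq\bar u\to\textstyle\bigwedge_j(R_j(\bar z)\to u_j\ne c)\big)\Big).
\end{align*}
The formula $\adm$ says that the current assignment is admissible. It takes the place of the team predicate in the usual first-order translation, and depends only on $k$.

\begin{definition}
The translation $\sigma$ leaves relational atoms unchanged and commutes with $\neg$ and $\wedge$. Its remaining clauses are
\begin{align*}
\sigma(D_Xv_j):={}&\forall\bar u\,\Big(B(\bar v,\bar u,\bar v,c)\to\big(\bar u\sqsubseteq\bar v\wedge\textstyle\bigwedge_{v_i\in X}u_i\ne c\wedge\closed(\bar v,\bar u,c)\to u_j\ne c\big)\Big),\\[3pt]
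\sigma(\E_X\varphi):={}&\exists\bar u\,\Big(B(\bar v,\bar u,\bar v,c)\wedge\bar u\sqsubseteq\bar v\wedge\textstyle\bigwedge_j\big(u_j\ne c\leftrightarrow\sigma(D_Xv_j)\big)\\
&\qquad\wedge\exists\bar v\,\big(B(\bar v,\bar u,\bar v,c)\wedge\bar u\sqsubseteq\bar v\wedge\adm(\bar v,c)\wedge\sigma(\varphi)\big)\Big).
\end{align*}
\end{definition}

All quantifiers are guarded by $B$, and the free variables of $\sigma(\varphi)$ are among $\bar v,c$. The formulas $\adm$, $\closed$ and $\sigma(D_Xv_j)$ have length $O(k^2)$, and $\sigma(\varphi)$ occurs once in $\sigma(\E_X\varphi)$. Hence $|\sigma(\varphi)|=O(k^3|\varphi|)$.

\begin{theorem}\label{thm:translation}
Say that a dependence model $\M$ with admissible assignment $t$ \emph{matches} an $\widehat{\mathbf S}$-structure $M$ with a tuple $(s,\bot)$ satisfying $\adm$ if, for all LFD formulas $\varphi$,
\[\M,t\models\varphi\qquad\text{iff}\qquad M\models\sigma(\varphi)[s,\bot].\]
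\begin{enumerate}
\item[(i)] Every such $(M,s,\bot)$ is matched by some $(\M,t)$, which is finite if $M$ is.
\item[(ii)] Every $(\M,t)$ matches some such $(M,s,\bot)$, which is finite if $\M$ is.
\end{enumerate}
Consequently, for any set $\Gamma\cup\{\varphi\}$ of LFD formulas, $\Gamma\models\varphi$ iff $\{\adm\}\cup\sigma[\Gamma]\models\sigma(\varphi)$. The same holds for consequence over finite models.
\end{theorem}

\begin{proof}
Fix an $\widehat{\mathbf S}$-structure $M$ and an element $\bot$. We identify assignments with $k$-tuples. Let $T$ be the set of all $s$ with $M\models\adm[s,\bot]$, and let $s|C$ be $s$ with the entries outside $C$ replaced by $\bot$. For $s\in T$, the formula $\adm$ ensures that $B(s,s|C,s|Y,\bot)$ holds for all $C,Y\subseteq V$, and that $s|C$ determines $C$. The tuples $\sqsubseteq s|C$ are exactly the $s|Y$ with $Y\subseteq C$.

Define a feature model $\W$ with a state $w^s$ for each $s\in T$. Its features are:
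\begin{itemize}
\item the relational atoms over $\mathbf S$, with their truth values in $M$ under $s$;
\item for $v\in V$ and $m\in M$, a feature with scope $\{v\}$, true at $w^s$ iff $s(v)=m$;
\item for $Y\subseteq V$ and $j\le k$, a rule with scope $Y$ and target $v_j$, true at $w^s$ iff $R_j(s|Y)$ holds.
\end{itemize}
Each feature depends only on the values of the variables in its scope, and features of the second kind record these values. So $w^s\sim_Cw^t$ iff $s=_Ct$. We claim that for all $s\in T$,
\begin{equation}\label{eq:trans}
M\models\sigma(\varphi)[s,\bot]\qquad\text{iff}\qquad\W,w^s\models\varphi.
\end{equation}
Indeed, $\closed[s,s|C,\bot]$ says that $C$ is closed at $w^s$. So $\sigma(D_Xv_j)$ says that every closed superset of $X$ contains $v_j$, as required. The first line of $\sigma(\E_X\varphi)$ therefore holds of exactly one tuple $\bar u$, namely $s|C$ for $C=\cl_{w^s}(X)$. The second line asks for a $t\in T$ with $t=_Cs$ that satisfies $\sigma(\varphi)$; the guard holds automatically for such a $t$, since $s|C=t|C$. As $t=_Cs$ means $w^s\approx_Xw^t$, the claim follows by induction.

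(i) Apply Theorem~\ref{thm:rep} to $\W$ and $w^s$, and use \eqref{eq:trans}. If $M$ is finite, so is the set of features.

(ii) Given $\M$ with team $A$, let $M$ be its underlying structure with one new element $\bot$, and put
\[B^M=\{(s,s|C,s|Y,\bot)\mid s\in A,\ C,Y\subseteq V\},\qquad R_j^M=\{s|Y\mid s\in A,\ Y\subseteq V,\ \M,s\models D_Yv_j\}.\]
Then $T=A$. By locality, $R_j(s|Y)$ holds iff $\M,s\models D_Yv_j$. Hence $\cl_{w^s}(X)=D^s_X$, and $w^s\approx_Xw^{s'}$ iff $s=_Xs'$. So $s$ in $\M$ and $w^s$ in $\W$ satisfy the same formulas, and \eqref{eq:trans} at $s=t$ finishes the proof.
\end{proof}

\begin{remark}[Without equality]
Equality is used only to keep $\sigma$ short. Take instead a $k$-ary team predicate $A$ and predicates $R^{Y,y}$ applied to the variables $Y$, as in \cite{BCK}. Let $\closed_C$ be the conjunction of all $\neg R^{Y,y}$ with $Y\subseteq C$ and $y\notin C$, let $\bar v_{-C}$ list $V\setminus C$, and put
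\begin{align*}
\sigma'(D_Xy)&:=\bigwedge_{C\supseteq X,\ y\notin C}\neg\closed_C,\\
\sigma'(\E_X\varphi)&:=\bigvee_{C\supseteq X}\Big(\closed_C\wedge\bigwedge_{y\in C}\sigma'(D_Xy)\wedge\exists\bar v_{-C}\,(A(\bar v)\wedge\sigma'(\varphi))\Big).
\end{align*}
With $A(\bar v)$ in place of $\adm$, these clauses again express the semantics of $\W$, so the same proof applies. This is a compositional translation into equality-free GF, of exponential size.
\end{remark}

\section{Complexity, model size and fixed points}\label{sec:consequences}

In this section $V$ is part of the input unless stated otherwise. Variables not occurring in a formula are irrelevant to it, so we may assume $k\le n$, where $n$ is its length.

\subsection{The complexity of satisfiability}

Fix an LFD formula $\varphi$. Take as features its subformulas of the forms $P(\bar x)$, $D_Xy$ and $\E_X\chi$, with their free variables as scopes. The rules are the subformulas $D_Xy$, with target $y$. For a vector $w\in\{0,1\}^I$ and a subformula $\chi$, write $w\Vdash\chi$ if $\chi$ is true when features are read as propositional letters with values given by $w$.

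Call $w$ a \emph{type} if, for all features of the forms displayed,
\begin{enumerate}
\item[(T1)] $w\Vdash D_Xy$ iff $y\in\cl_w(X)$;
\item[(T2)] $w\Vdash\chi$ implies $w\Vdash\E_X\chi$.
\end{enumerate}
A set $W$ of types is \emph{witnessed} if, whenever $w\in W$ and $w\Vdash\E_X\chi$, some $w'\in W$ has $w\approx_Xw'$ and $w'\Vdash\chi$.

\begin{lemma}\label{lem:types}
The formula $\varphi$ is satisfiable iff $w\Vdash\varphi$ for some member $w$ of a witnessed set. In the feature model given by a witnessed set, $\models$ and $\Vdash$ agree on subformulas of $\varphi$.
\end{lemma}

\begin{proof}
The second claim is proved by induction. Dependence atoms are covered by (T1), and one direction for $\E_X\chi$ holds because the set is witnessed. For the other, let $w\approx_Xw'$ and $w'\Vdash\chi$. Then $w'\Vdash\E_X\chi$ by (T2), and this feature has scope $X$, so $w\Vdash\E_X\chi$. Theorem~\ref{thm:rep} now gives the right-to-left direction of the first claim.

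Conversely, let $(M,A)$ satisfy $\varphi$, and let $w^s$ record the truth values of the features at $s\in A$. For any $t\in A$, the set $V^{s,t}$ is closed at $w^s$ by the semantics of dependence atoms, and $w^s\sim_{V^{s,t}}w^t$ by locality. So $s=_Xt$ implies both $\cl_{w^s}(X)\subseteq V^{s,t}$ and $w^s\approx_Xw^t$. The first conclusion gives the nontrivial half of (T1). The second shows that $\{w^s\mid s\in A\}$ is witnessed. Condition (T2) is clear.
\end{proof}

\begin{theorem}[Complexity of LFD]\label{thm:complexity}
Satisfiability of LFD formulas of length $n$, in any number of variables, is decidable in time $2^{O(n)}$. The problem is ExpTime-complete.
\end{theorem}

\begin{proof}
We use Pratt's elimination of types \cite{Pratt}; compare the treatment of distributed knowledge for arbitrary groups in \cite{GS}. There are at most $2^n$ vectors, and closures, (T1), (T2) and $\approx_X$ are computable in polynomial time. Start with all types, and repeatedly delete a type that lacks a required witness among those remaining. No member of a witnessed set is ever deleted, and after at most $2^n$ rounds the remaining set is witnessed. Now apply Lemma~\ref{lem:types}.

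Hardness for a fixed set of variables is due to \cite{BCK}. For completeness, here is a reduction with two variables $x,y$ from the basic modal logic with the global modality, which is ExpTime-hard \cite[Chapter~6]{BRV}. Translate a proposition letter $p$ as $P(x)$, the global diamond as $\E_\emptyset$, and $\Diamond$ by
\[(\Diamond\alpha)^\circ=\E_x\big(O(x,y)\wedge\E_y(\neg O(x,y)\wedge\alpha^\circ)\big).\]
A dependence model induces a Kripke model on the values of $x$, in which $a$ sees $b$ iff there is an $e$ with $(a,e),(b,e)\in A$, $O(a,e)$ and not $O(b,e)$. The formula $\alpha^\circ$ says that $\alpha$ holds in this model at the value of $x$. Every irreflexive Kripke model is induced in this way: take assignments $(a,a)$ for all worlds $a$, and $(a,e),(b,e)$ for each edge $e$ from $a$ to $b$, with $O$ relating just the source of each edge to that edge. Finally, any Kripke model can be made irreflexive without affecting truth, by taking two copies and letting every edge cross between them.
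\end{proof}

\begin{corollary}
No polynomial-time map from GF to LFD preserves and reflects satisfiability.
\end{corollary}

\begin{proof}
Such a map would place a 2ExpTime-hard problem in ExpTime, contradicting the time hierarchy theorem.
\end{proof}

\begin{remark}\label{rem:error}
For the same reason, the 2ExpTime-hardness claim in \cite[Section~5]{BCK} cannot hold. Its proof takes the translation from GF into LFD to be polynomial on formulas of quantifier depth two. But that translation turns a single guarded quantifier $\exists\bar y$ into a disjunction over all $k^{|\bar y|}$ ways of mapping $\bar y$ into $V$. This is polynomial only for a bounded number of variables. The result of \cite{BCK} for fixed $V$ is not affected.
\end{remark}

\subsection{The size of models}

Let $d(\varphi)$ be the sum of the sizes $|X|$ over the distinct dependence atoms $D_Xy$ in $\varphi$.

\begin{theorem}[Small models]\label{thm:upper}
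A satisfiable LFD formula $\varphi$ of length $n$, with $k$ variables and $d=d(\varphi)$, has a model $(M,A)$ with $|M|\le k|A|$ and
\[\log_2|A|\le2n\cdot\min\{2^d,(d+1)^{k-1}\}.\]
In particular, it has a model of size $2^{2^{O(n)}}$, and of size $2^{O(n)}$ if $k$ is fixed.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rep} to the witnessed set from Lemma~\ref{lem:types}. The scope of each feature is written out in $\varphi$, so $N\le k+n\le2n$. For the last statement, note that $d\le n$ and $d\le k^22^k$.
\end{proof}

Since there are only $2^n$ types, one might expect models of singly exponential size in general. But a constant number of local dependence atoms can square the number of values that a variable must take.

\begin{theorem}[Large models]\label{thm:lower}
For all $m\ge0$ and $\ell\ge1$ there is a satisfiable LFD formula $\theta_{m,\ell}$ of length $O(m+\ell)$, with $3m+3$ variables and $d(\theta_{m,\ell})=7m$, such that every model of it has at least $2^{\ell\cdot2^m}$ objects and at least as many assignments. For $m=0$, two variables suffice.
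\end{theorem}

\begin{proof}
The variables are $c_0,\dots,c_m$, $x_0,\dots,x_m$, $y_0,\dots,y_{m-1}$ and $z$. Unary predicates $P_1,\dots,P_\ell$ give each object a number modulo $2^\ell$, with $P_1$ as the lowest bit. Let $\mathit{Eq}(x,z)$ say that $x$ and $z$ have the same number, and let $\mathit{Succ}(x,z)$ be
\[(P_1x\leftrightarrow\neg P_1z)\wedge\bigwedge_{i<\ell}\big((P_{i+1}x\leftrightarrow\neg P_{i+1}z)\leftrightarrow(P_ix\wedge\neg P_iz)\big),\]
which says that the number of $z$ is one more than that of $x$. Both have length $O(\ell)$. The formula $\theta_{m,\ell}$ is $\D_\emptyset$ applied to the conjunction of the following, for $0\le j<m$:
\begin{align}
&D_{c_{j+1}}c_j\wedge D_{x_j}y_j,\tag{L1}\\
&\E_{c_j}\,\D_{c_{j+1}}\,D_{c_{j+1},y_j}\,x_{j+1},\tag{L2}\\
&\E_{c_j,y_j}\big(D_{c_{j+1}}y_j\wedge\D_{c_{j+1}}\,D_{c_{j+1},x_j}\,x_{j+1}\big),\tag{L3}\\
&\E_{c_m,x_m}\mathit{Succ}(x_m,z)\wedge\E_{c_m,z}\mathit{Eq}(x_m,z).\tag{L4}
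\end{align}

\emph{Satisfiability.} Let $\Sigma=\{0,\dots,2^\ell-1\}$, with the $P_i$ giving the bits, and identify one-letter words with letters. Take one assignment for each word $\alpha\in\Sigma^{2^m}$, address $p\in\{0,1\}^m$ and letter $b\in\Sigma$, as follows. The value of $x_0$ is $\alpha$, and $y_j$ is the left half of $x_j$. The value of $x_{j+1}$ is the left half of $x_j$ if $p_{j+1}=0$, and the right half otherwise. The value of $c_j$ consists of $p_1\dots p_j$ and the part of $\alpha$ that precedes the block $x_j$. The value of $z$ is $b$.

Then (L1) is immediate. For (L2), set $p_{j+1}$ to $0$. This preserves $c_j$, and all assignments with the resulting value of $c_{j+1}$ have $x_{j+1}=y_j$. For (L3), set $p_{j+1}$ to $1$. This preserves $c_j$ and $y_j$. Now $y_j$ is a final segment of the word stored in $c_{j+1}$, and for all assignments with this value of $c_{j+1}$, the block $x_{j+1}$ is the right half of $x_j$. For (L4), change $b$ or change the letter of $\alpha$ at address $p$. Neither change affects $c_m$.

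\emph{Counting.} Take any model, and call the equivalence classes of $=_{c_j}$ its \emph{$j$-classes}. By (L1), each $(j+1)$-class lies within one $j$-class. We show by downward induction that $x_j$ takes at least $N_j=2^{\ell\cdot2^{m-j}}$ values on every $j$-class.

For $j=m$, the two conjuncts of (L4), used in turn, increase the number of $x_m$ by one without leaving the $m$-class. So all $2^\ell$ numbers occur.

Now let $K$ be a $j$-class with $j<m$. By (L2), $K$ contains a $(j+1)$-class on which $x_{j+1}$ is a function of $y_j$. So $y_j$ takes at least $N_{j+1}$ values on $K$. For each such value, (L3) gives a $(j+1)$-class within $K$ on which $y_j$ constantly has this value and $x_{j+1}$ is a function of $x_j$. So $x_j$ takes at least $N_{j+1}$ values there. By (L1), different values of $y_j$ come with disjoint sets of values of $x_j$. Hence $x_j$ takes at least $N_{j+1}^2=N_j$ values on $K$.

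The case $j=0$ gives the bound. If $m=0$, the same argument works with $c_0$ deleted from (L4).
\end{proof}

\begin{corollary}
Over satisfiable LFD formulas of length at most $n$, the largest size of a smallest model is $2^{2^{\Theta(n)}}$. For any fixed number $k\ge2$ of variables it is $2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:upper} with the formulas $\theta_{m,1}$ and $\theta_{0,\ell}$.
\end{proof}

For $\ell\ge m$, the formulas $\theta_{m,\ell}$ force $\log_2|A|=\Omega(n\,2^{d/7})$, against the upper bound $2n\,2^d$. So the second exponential is accounted for by the dependence atoms, with the right growth in $d$ up to a constant in the exponent.

\subsection{Fixed points}

The logic $\mu$LFD lacks the finite model property. In the proof of Theorem~\ref{thm:complexity}, exchanging $O$ and $\neg O$ defines the backward modality. So $\mu$LFD can say that every world has a successor and that there is no infinite backward path, which forces infinity. Finite satisfiability is therefore a separate problem.

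\begin{theorem}[Complexity of $\mu$LFD]\label{thm:mu}
There is a polynomial-time map from $\mu$LFD, with any number of variables, to $\mu$GF sentences of width two that preserves and reflects both satisfiability and finite satisfiability. Both problems for $\mu$LFD are ExpTime-complete.
\end{theorem}

\begin{proof}
Let $\varphi$ have no free set variables. We use labelled graphs similar to the tabloids of \cite{BB}. Take a unary predicate $q_v$ for each $v\in V$, and $p_i$ for each relational or dependence atom $i$ of $\varphi$. Write $q_X$ for $\bigwedge_{v\in X}q_v$. For a node $o$, let $C(o)$ be the set of $v$ such that $q_v$ holds at $o$, and call $o$ \emph{full} if $C(o)=V$. A \emph{$\varphi$-graph} is an undirected graph with these predicates such that:
\begin{enumerate}
\item[(G1)] adjacent nodes $o,o'$ agree on $p_i$ whenever $\free(i)\subseteq C(o)\cap C(o')$;
\item[(G2)] if $p_{D_Xy}$ holds at $o$ and $X\subseteq C(o)$, then $y\in C(o)$;
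\item[(G3)] if $p_{D_Xy}$ fails at a full node, then that node has a neighbour $o'$ with $X\subseteq C(o')$ and $y\notin C(o')$;
\item[(G4)] no two full nodes are adjacent.
\end{enumerate}
An \emph{$X$-path} is a path, possibly of length zero, all of whose nodes satisfy $q_X$. For full nodes, write $o\equiv_Xo'$ if an $X$-path joins them.

Obtain a formula $\varphi^*$ of the modal $\mu$-calculus from $\varphi$ by replacing each atom $i$ by $p_i$, and putting
\[(\E_X\chi)^*=\mu Z.\big(q_X\wedge((q_V\wedge\chi^*)\vee\Diamond Z)\big)\qquad(Z\text{ fresh}).\]
At a full node $o$, this says that $\chi^*$ holds at some full $o'\equiv_Xo$. So truth at full nodes depends only on the values of set variables at full nodes. There, $\varphi^*$ is evaluated exactly as $\varphi$ is, with $p_i$ for the atoms and $\equiv_X$ for $=_X$.

Symmetry of the edge relation and (G1)--(G4) are expressed by two-variable guarded sentences of polynomial size. The standard translation of $\varphi^*$ is a $\mu$GF formula of width two. It therefore suffices to show that $\varphi$ has a (finite) model iff $\varphi^*$ holds at a full node of a (finite) $\varphi$-graph.

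Given a model $(M,A)$, take as nodes the partial functions $s{\restriction}C$, where $s\in A$ and $C$ is dependence-closed at $s$. Put $C(s{\restriction}C)=C$, and join $s$ to $s{\restriction}C$ when $C\ne V$. Let $p_i$ hold at $s{\restriction}C$ iff $\free(i)\subseteq C$ and $i$ is true at $s$. This is well defined by locality. Conditions (G1), (G2) and (G4) are immediate, and $s{\restriction}D^s_X$ witnesses (G3). The full nodes are the members of $A$. The values of $X$ are constant along an $X$-path, and $s=_Xt$ implies $s{\restriction}D^s_X=t{\restriction}D^t_X$. So $\equiv_X$ coincides with $=_X$, and $\varphi^*$ holds wherever $\varphi$ does. The graph is finite if $A$ is.

Conversely, given a $\varphi$-graph, define a feature model with a state $w^o$ for each full node $o$. The atoms $i$ of $\varphi$ are features, with scope $\free(i)$ and value $p_i$, and the atoms $D_Xy$ are the rules, with target $y$. In addition, for each $X\subseteq V$ and each $\equiv_X$-class $K$, there is a feature with scope $X$ that records membership in $K$. By these last features and (G1), $w^o\sim_Cw^{o'}$ iff $o\equiv_Co'$. By (G4), distinct full nodes give distinct states.

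Consider an $X$-path starting at a full node $o$, and let $C$ be the intersection of the sets $C(o')$ along it. A rule with scope inside $C$ that is true at $o$ stays true along the path by (G1), so its target lies in $C$ by (G2). Thus $C$ is closed at $w^o$, and the path is a $\cl_{w^o}(X)$-path. It follows that $w^o\approx_Xw^{o'}$ iff $o\equiv_Xo'$. Together with (G3), it also follows that $p_{D_Xy}$ holds at $o$ iff $y\in\cl_{w^o}(X)$. Hence $\varphi^*$ holds at $o$ iff $\varphi$ holds at $w^o$. Theorem~\ref{thm:rep} now yields a dependence model of $\varphi$, which is finite if the graph is.

The upper bounds follow from \cite{GW,BB}. Hardness is inherited from LFD, where the two problems coincide by Theorem~\ref{thm:upper}.
\end{proof}

\section{Further Directions}

\paragraph{The number of variables} Our bounds on model size match in terms of $n$, and in terms of $n$ and $d$. They do not match when $k$ is taken as the second parameter. Theorem~\ref{thm:upper} gives $\log_2|A|\le n\cdot2^{O(k^2)}$, whereas Theorem~\ref{thm:lower} forces only $n\cdot2^{\Omega(k)}$. We have not closed this gap, and we do not know whether $n\cdot2^{O(k)}$ always suffices.

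\paragraph{Equality} The translation $\sigma$ is short but uses equality, while $\sigma'$ avoids equality but is long. Whether one compositional translation can have both virtues is left open.

\paragraph{Finite model theory} Theorem~\ref{thm:rep} controls how any two assignments overlap. A version that also excludes short cycles of assignments, in the manner of \cite{Otto}, would be a natural step towards a bisimulation characterization of LFD over finite models. It would be interesting to know whether an elementary size bound survives this strengthening.

\section{Conclusion}

Dependence atoms can be translated into the guarded fragment compositionally and at polynomial cost, without losing finite models. No polynomial translation exists in the opposite direction, since LFD is ExpTime-complete however many variables it uses, and remains so with fixed points. The full cost of local dependence shows in its models, which are doubly exponential in the worst case, just as for GF.

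\end{document}
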